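\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newcommand{\U}{\mathcal U}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title{Simple $n$-ary Malcev algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of characteristic zero there are exactly two finite-dimensional simple ternary Malcev algebras: the $4$-dimensional vector product algebra and the octonion algebra $M_8$. A simple ternary Malcev algebra of any dimension that carries an invariant metric is $3$-Lie or a form of $M_8$. For $n\ge4$, a simple $n$-ary Malcev algebra that is finite-dimensional or metric is $n$-Lie, unless all its multiplication operators have square zero.
\end{abstract}

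\maketitle

\section{Introduction}

Let $K$ be a field of characteristic zero and $n\ge3$. An {\it $n$-ary algebra} is a vector space $A$ with a linear map $\mu:\wedge^nA\to A$, written $[a_1,\ldots,a_n]$. For $x=x_1\wedge\cdots\wedge x_{n-1}$ put $\mu_xz=[x_1,\ldots,x_{n-1},z]$, and for $y\in\wedge^{n-1}A$ put
$$J_y(a_1,\ldots,a_n)=\mu_y[a_1,\ldots,a_n]-\sum_{i=1}^n[a_1,\ldots,\mu_ya_i,\ldots,a_n].$$
The algebra is {\it $n$-Lie} if all $J_y$ vanish. Following Pozhidaev \cite{Poz}, it is an {\it $n$-ary Malcev algebra} if
\begin{equation}\label{malcev}
J_y(x_1,\ldots,x_{n-1},\mu_xz)=-\mu_xJ_y(x_1,\ldots,x_{n-1},z).
\end{equation}
For $n=2$ this would be the usual Malcev identity. We call $A$ {\it metric} if all $\mu_x$ are skew for some nondegenerate symmetric bilinear form. We call it {\it $2$-Engel} if $\mu_x^2=0$ for all decomposable $x$.

{\bf Example 1.} The vector product algebra $V_n$ has a basis $e_1,\ldots,e_{n+1}$ with $[e_1,\ldots,\hat e_i,\ldots,e_{n+1}]=(-1)^ie_i$. Over an algebraically closed field it is the only finite-dimensional simple $n$-Lie algebra \cite{Ling}. The simple linearly compact $n$-Lie algebras are classified in \cite{CK}.

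{\bf Example 2.} The octonions with the bracket
$$[a,b,c]=(a\bar b)c-(b,c)a+(a,c)b-(a,b)c$$
form a simple ternary Malcev algebra $M_8$ that is not $3$-Lie \cite{Poz}. Its derivations are described in \cite{PS}. It is the only known simple $n$-ary Malcev algebra that is not $n$-Lie; see \cite[\S3]{Kay}.

In the binary case every simple non-Lie Malcev algebra is $7$-dimensional over its centroid. This is due to Sagle \cite{Sagle} and Kuz'min \cite{Kuz} in finite dimension, and to Filippov \cite{Fil} in general. We address the corresponding classification problem for $n\ge3$.

\begin{thm}\label{main}
Let $K$ be algebraically closed and let $A$ be a finite-dimensional simple $n$-ary Malcev algebra.

{\rm i)} If $n=3$, then $A\cong V_3$ or $A\cong M_8$.

{\rm ii)} If $n\ge4$ and $A$ is not $2$-Engel, then $A\cong V_n$.
\end{thm}

In arbitrary dimension we use one more identity,
\begin{equation}\label{dual}
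\sum_{i=1}^n(-1)^i\bigl[a_i,[a_1,\ldots,\hat a_i,\ldots,a_n,[a_1,\ldots,a_n]],b_1,\ldots,b_{n-2}\bigr]=0.
\end{equation}
It holds in every metric $n$-ary Malcev algebra (Lemma \ref{plucker}).

\begin{thm}\label{main2}
Let $A$ be a simple $n$-ary Malcev algebra with centroid $C$. Suppose that $A$ is finite-dimensional, or metric, or satisfies \eqref{dual}.

{\rm i)} If $n=3$, then $A$ is $3$-Lie or $\bar C\otimes_CA\cong M_8$.

{\rm ii)} If $n\ge4$, then $A$ is $n$-Lie or $2$-Engel.
\end{thm}

For Euclidean algebras there is no exceptional case. The $n$-Lie case of the next statement was proved in \cite{Nagy}.

\begin{crl}\label{real}
A finite-dimensional real $n$-ary Malcev algebra with a positive definite metric is the orthogonal sum of its center and of simple ideals. After its metric is rescaled, each of these ideals is a vector cross product algebra, of dimension $n+1$ or, if $n=3$, of dimension $4$ or $8$.
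\end{crl}

{\bf Remark.} Two questions are left open. We do not know whether simple $2$-Engel algebras exist for $n\ge4$, so for these $n$ the classification is incomplete in that case. They cannot be ruled out by a general Engel theorem, which fails for $n\ge5$ (Example 3). We also do not know whether \eqref{dual} can be dropped in infinite dimension.

\section{Multiplication operators and cross products}

From now on $x=x_1\wedge\cdots\wedge x_{n-1}$ is decomposable, $X$ is the span of its factors, $s_x=\mu_x^2$, and $\{u,v\}=uv+vu$. For $w:\wedge^nA\to A$ and $y\in\wedge^{n-1}A$ let $w_yz=w(y\wedge z)$. The Lie algebra $gl(A)$ acts on $\wedge A$ by derivations, and on such maps by $D\cdot w=D\circ w-w\circ D$. Thus $J_y=\mu_y\cdot\mu$ and
\begin{equation}\label{action}
(D\cdot w)_y=[D,w_y]-w_{Dy}.
\end{equation}

Let $L$ be the Lie algebra generated by all $\mu_y$. The ideals of $A$ are its $L$-submodules, and the centroid is the commutant of $L$. If $A$ is simple, its centroid $C$ is a field and $A$ is a $C$-algebra. By Jacobson's density theorem, $L$ then generates a dense subalgebra of $\End_CA$, and $\bar C\otimes_CA$ is simple.

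For a polynomial function $f$ of several vectors, let $\partial_Df$ be its derivative when each argument $a$ moves in the direction $Da$.

\begin{lm}\label{inv}
Let $A$ be an $n$-ary Malcev algebra and $D\in L$. Then
$$\{\mu_x,(D\cdot\mu)_x\}=0,\qquad [D,s_x]=\partial_Ds_x.$$
In particular, $D$ commutes with $s_x$ if $DX=0$.
\end{lm}

{\bf Proof.} By \eqref{action}, for every $D\in gl(A)$ we have
\begin{equation}\label{stab}
[D,s_x]-\partial_Ds_x=\{\mu_x,(D\cdot\mu)_x\}.
\end{equation}
The left side is the natural action of $D$ on the tensor $(x_1,\ldots,x_{n-1})\mapsto s_x$. The operators annihilating this tensor form a Lie algebra. By \eqref{malcev} it contains all $\mu_y$, hence it contains $L$. $\square$

\medskip
For $n=2$ this is the known fact that multiplications are derivations of the associated Lie triple system \cite{Loos}.

A {\it vector cross product algebra} is an algebra of dimension at least $n$ with a metric $q$ such that
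$$q([a_1,\ldots,a_n],[a_1,\ldots,a_n])=\det q(a_i,a_j).$$

\begin{thm}[Brown and Gray \cite{BG}]\label{bg}
Over an algebraically closed field, a vector cross product algebra with $n\ge3$ is isomorphic to $V_n$, or $n=3$ and it is isomorphic to $M_8$.
\end{thm}

The two types of $8$-dimensional products in \cite{BG} are isomorphic as algebras, by octonion conjugation and rescaling. Finite dimension need not be assumed. Indeed, fixing $n-2$ orthonormal arguments gives a binary cross product on their orthogonal complement, hence a composition algebra, and Hurwitz's theorem applies.

\begin{lm}\label{cross}
Let $A$ be an $n$-ary Malcev algebra with a metric $q$, and suppose that $A$ is not $2$-Engel. If $L$ contains all operators $u\otimes q(v,\cdot)-v\otimes q(u,\cdot)$, then $\bar K\otimes A$ is isomorphic to $V_n$ or $M_8$.
\end{lm}

{\bf Proof.} We may assume that $K=\bar K$. Put
$$F(x_1,\ldots,x_{n-1},z)=q(\mu_xz,\mu_xz)=-q(s_xz,z).$$
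Then $F\ne0$, since the $s_x$ are symmetric and not all zero. A non-isotropic value of the bracket is orthogonal to its $n$ independent arguments, so $\dim A>n$.

By Lemma \ref{inv}, $\partial_DF=0$ for $D\in L$. Hence the restriction of $F$ to a finite-dimensional nondegenerate subspace $V$ is $SO(V)$-invariant. Any two orthonormal $n$-frames lie in such a $V$ with $\dim V>n$, and are conjugate under $SO(V)$. So $F$ takes a constant value $c$ on these frames.

A linear change $g$ of the arguments multiplies $F$ by $(\det g)^2$. Therefore $F$ is $c$ times the Gram determinant, and $c\ne0$. Rescale $q$ and apply Theorem \ref{bg}. $\square$

\medskip
The next statement follows from Kac's classification of transitive irreducible Lie superalgebras with a consistent $\mathbb Z$-grading \cite[Theorem 4]{Kac}. The prolongations are listed in \cite[Table 4]{Gal}.

\begin{thm}[Kac]\label{kac}
Let $K$ be algebraically closed, $\dim A<\infty$, and let $\mathfrak g\subset gl(A)$ be an irreducible Lie algebra. Suppose that there is a nonzero map $w:\wedge^3A\to A$ with $w(a,b,\cdot)\in\mathfrak g$ for all $a,b$. Then $\mathfrak g$ is $gl(A)$, $sl(A)$, $so(A)$ or $so(A)\oplus K$.
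\end{thm}

The idea of viewing the bracket as an element of a prolongation of $L$ is taken from \cite{CK}.

\begin{prp}\label{finite}
Let $K$ be algebraically closed. A finite-dimensional simple $n$-ary Malcev algebra that is not $2$-Engel is isomorphic to $V_n$ or $M_8$.
\end{prp}

{\bf Proof.} Since $A=[A,\ldots,A]$, we have $\dim A>n$. Fix $n-3$ arguments of $\mu$ so that the remaining ternary map is nonzero. This shows that Theorem \ref{kac} applies to $L$.

If $1\in L$, Lemma \ref{inv} gives $2(n-1)s_x=0$, which is excluded.

Suppose that $L=sl(A)$ and $x\ne0$. Let $f\in A^*$ vanish on $X$ and on a vector $u$. Then $u\otimes f$ commutes with $s_x$, that is,
$$s_xu\otimes f=u\otimes fs_x.$$
Taking $u=x_1$ gives $fs_x=0$ whenever $f(X)=0$. For every $u$ there is a nonzero $f$ vanishing on $X$ and $u$, because $\dim A/X\ge2$. Hence $s_xu=0$, which is again excluded.

Thus $L=so(A)$, and Lemma \ref{cross} applies. $\square$

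\section{$2$-Engel algebras}

Every $2$-Engel algebra is Malcev, by \eqref{stab}. Lemma \ref{inv} gives no information about such algebras, so they need a separate argument.

An element $c$ of a Lie algebra is a {\it sandwich} if $(\ad c)^2=0$. We use the theorem of Zelmanov and Kostrikin \cite{ZK}: in characteristic zero, a Lie algebra generated by finitely many sandwiches is nilpotent.

\begin{prp}\label{engel}
There is no simple ternary $2$-Engel algebra, of any dimension.
\end{prp}

{\bf Proof.} Write $\mu_{a,b}$ for $\mu_{a\wedge b}$. In a $2$-Engel algebra, $[a,b,[a,c,v]]$ is alternating in $b,c,v$. Hence
\begin{equation}\label{e1}
\mu_{a,b}\mu_{a,c}=-\mu_{a,[a,b,c]}=-\mu_{a,c}\mu_{a,b}.
\end{equation}
This operator both commutes and anticommutes with $\mu_{a,d}$. So $\mu_{a,b}\mu_{a,c}\mu_{a,d}=0$. Equivalently, $\mu_{a,u}=0$ for all $u$ in the span $N_a$ of the vectors $[a,b,[a,c,p]]$.

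A skew bilinear map on $\wedge^2A$ that vanishes on all pairs $(a\wedge b,a\wedge c)$ is alternating in four vectors. It is therefore symmetric, and so it is zero. Together with \eqref{e1} this gives
\begin{equation}\label{e2}
[\mu_y,\mu_z]=\mu_{\mu_zy}-\mu_{\mu_yz},\qquad y,z\in\wedge^2A.
\end{equation}
Thus $L$ is spanned by the $\mu_y$. By the same argument, $[L,L]$ is spanned by the operators $m=\mu_{a,[a,b,c]}$.

We claim that $mLm=0$. Let $x=a\wedge b$, $t=\mu_x$ and $y=y_1\wedge y_2$. By \eqref{e1}, $[t,\mu_z]=-2\mu_{tz}$ for $z\in a\wedge A+b\wedge A$. The alternating property gives $\mu_{ty}v=-2t\mu_yv$ for $v=a,b$, so $\mu_{ty}x=-2t(\mu_yx)$. Applying \eqref{e2} twice, we get
\begin{align*}
-2t\mu_yt=[t,[t,\mu_y]]&=[t,\mu_{\mu_yx}]-[t,\mu_{ty}]\\
&=-2\mu_{t(\mu_yx)}-\mu_{\mu_{ty}x}+\mu_{t(ty)}=2\mu_{ty_1,ty_2}.
\end{align*}
In particular, $m\mu_ym=-\mu_{my_1,my_2}$, where $my_1,my_2\in N_a$.

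For $u=[a,b,[a,c,p]]$, linearize the identity $\mu_{a,u}=0$ in $a$. This gives
$$\mu_{u,d}=\mu_{a,u_d},\qquad u_d=[d,b,[a,c,p]]+[a,b,[d,c,p]].$$
If $d\in N_a$, the same formula shows that $\mu_{d,b}$ and $\mu_{d,c}$ have the form $\mu_{a,\cdot}$. Then $u_d\in N_a$, and so $\mu_{u,d}=0$. This proves the claim.

Since also $m^2=0$, each $m$ is a sandwich in $L\ltimes A$, where $A$ is an abelian ideal. Each vector of $A$ is a sandwich too.

Suppose that $A$ is simple, and take $v\ne0$. Then $v$ is a sum of nonempty words in finitely many operators $t_i=\mu_{a_i,b_i}$, $1\le i\le k$, applied to $v$. Let $\mathfrak l$ be the Lie algebra generated by the $t_i$. As in a free Lie algebra, $\mathfrak l'=[\mathfrak l,\mathfrak l]$ is generated by the elements
$$(\ad t_1)^{j_1}\cdots(\ad t_k)^{j_k}[t_p,t_r].$$
Only finitely many of them are nonzero, because $(\ad t_i)^3=0$. Thus $\mathfrak l'$ and $v$ lie in a Lie algebra generated by finitely many sandwiches, which is nilpotent and finite-dimensional.

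It follows that $\mathfrak l$ is solvable and that $U(\mathfrak l')v$ is finite-dimensional. By the Poincar\'e--Birkhoff--Witt theorem and $t_i^2=0$, so is $U(\mathfrak l)v$. By Lie's theorem, the nilpotent operators $t_i$ are simultaneously strictly triangular on this space over $\bar K$. This contradicts the choice of the $t_i$. $\square$

\medskip
{\bf Example 3.} Let $r=n-1\ge4$, let $V$ be a $2r$-dimensional space with a volume form, and put $M=\wedge^2V\oplus\wedge^{r+2}V$. For $x\in\wedge^rV$, let $\rho(x)$ act on the first summand by multiplication with $x$. Let it act on the second by contraction with the $r$-form $\operatorname{vol}(x\wedge\cdot)$.

Suppose that $x,x'$ are decomposable and share $r-1$ factors. Then $\rho(x')\rho(x)=0$. Indeed, for $u\in\wedge^2V$ the element $x\wedge u$ has at most $3<r$ factors outside $X'$. On the second summand, $\rho(x)$ takes values in $\wedge^2X$, and $x'\wedge(\wedge^2X)=0$.

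Define a bracket on $V\oplus M$ by $[x,u]=\rho(x)u$ for $x\in\wedge^rV$ and $u\in M$, all other brackets being zero. The resulting algebra is $2$-Engel. It is not nilpotent, since
$$\rho(e_1\wedge\cdots\wedge e_r)\,\rho(e_{r+1}\wedge\cdots\wedge e_{2r})\,(e_1\wedge e_2)=\pm e_1\wedge e_2.$$

\section{Quadratic relations and simple algebras}

Let $A$ be an $n$-ary Malcev algebra. Let $W$ be the $L$-module generated by $\mu$, and let $W'=L\cdot W$. By \eqref{action}, $w_y\in L$ for all $w\in W$. Moreover, the span $L'$ of the $w_y$ with $w\in W'$ is the ideal of $L$ generated by the operators $(D\cdot\mu)_y$, $D\in L$.

\begin{lm}\label{ideal}
If $A$ is simple and not $n$-Lie, then $L'=L$.
\end{lm}

{\bf Proof.} For $E\in L'$ we have $\mu_{Ez}=[E,\mu_z]-(E\cdot\mu)_z\in L'$. Take $E=w_y$ with $w\in W'$. We see that the map
$$\wedge^nA\otimes\wedge^{n-2}A\to L/L',\qquad \xi\otimes u\mapsto\mu_{w(\xi)\wedge u}+L',$$
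vanishes on all elements
$$\sum_i(-1)^{i-1}(y\wedge z_i)\otimes(z_1\wedge\cdots\hat z_i\cdots\wedge z_{n-1}).$$
These elements span $\wedge^nA\otimes\wedge^{n-2}A$. Indeed, they are the images of $y\otimes z$ under the raising operator of $sl_2$ on $\wedge(A\otimes K^2)$, and this operator maps the weight $0$ space onto the weight $2$ space.

The vectors $w(\xi)$ with $w\in W'$ span a nonzero $L$-submodule, hence they span $A$. So all generators of $L$ lie in $L'$. $\square$

\medskip
Let $\U$ be the unital subalgebra of $\End A\times(\End A)^{op}$ generated by the pairs $(E,-E)$, $E\in L$. We identify $L$ with the set of these pairs, and let $\U$ act on $A$ through the first component. Exchanging the components is an involution $*$ of $\U$ with $E^*=-E$. An element $u$ is zero if and only if both $u$ and $u^*$ act as zero.

Products of elements of $L$, including $s_x$, are now taken in $\U$. Both formulas of Lemma \ref{inv} remain true there, because the element \eqref{stab} is fixed by $*$.

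Fix $w\in W$ and $y\in\wedge^{n-2}A$. For $\xi=\xi_1\wedge\cdots\wedge\xi_n$, let $\xi^{(i)}$ be the product with $\xi_i$ omitted, and put
$$\Pi(\xi)=\sum_{i=1}^n(-1)^{n-i}\mu_{\xi^{(i)}}w_{y\wedge\xi_i}-w_{y\wedge\mu(\xi)}\in\U.$$
For $w=\mu$ these are the quadratic elements by which Dzhumadil'daev \cite{Dzh} describes the enveloping algebra of an $n$-Lie algebra. In a Malcev algebra they need not vanish, but they satisfy a cubic relation.

\begin{lm}\label{plucker}
If $A$ is metric, then \eqref{dual} holds. If \eqref{dual} holds, then
$$Z:=\mu_x\Pi(x\wedge z)+\Pi(x\wedge\mu_xz)=0\quad\mbox{in }\U.$$
\end{lm}

{\bf Proof.} Since $w_{y\wedge v}u=-w_{y\wedge u}v$, we have $\Pi(\xi)v=(w_{y\wedge v}\cdot\mu)(\xi)$. So $Z$ acts as zero by Lemma \ref{inv}.

For $\zeta=\zeta_1\wedge\cdots\wedge\zeta_{n+1}$ put
$$\sigma(\zeta)=\sum_{i=1}^{n+1}(-1)^{n-i}\zeta_i\wedge\mu(\zeta^{(i)}).$$
Reversing the products in $\Pi$ gives $\Pi(\xi)^*u=w(y\wedge\sigma(\xi\wedge u))$. Therefore
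$$Z^*u=-w\bigl(y\wedge(\sigma(x\wedge z\wedge\mu_xu)+\sigma(x\wedge u\wedge\mu_xz))\bigr).$$
This is the polarization in $z$ of $-w(y\wedge\tau(x\wedge z))$, where
$$\tau(\xi)=\sigma(\xi\wedge\mu(\xi))=\sum_{i=1}^n\xi_i\wedge s_{\xi^{(i)}}\xi_i.$$
Identity \eqref{dual} says precisely that $\mu(y\wedge\tau(\xi))=0$.

If $A$ is metric, then $Z^*$ acts as the adjoint of $Z$, hence as zero. The case $w=\mu$ gives \eqref{dual}.

Now assume \eqref{dual}. By Lemma \ref{inv}, the elements $y\wedge\tau(\xi)$ span an $L$-submodule of $\wedge^nA$. It is killed by $\mu$, hence by every $w\in W$. Thus $Z^*$ acts as zero, and $Z=0$. $\square$

\medskip
Until the end of Proposition \ref{dimension} we assume that $A$ is simple with centroid $K$, satisfies \eqref{dual}, and is neither $n$-Lie nor $2$-Engel. Let $S\subset\U$ be the span of all $s_x$. By Lemma \ref{inv}, $[L,S]\subset S$.

\begin{lm}\label{jordan}
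$\{S,L\}\subset L$.
\end{lm}

{\bf Proof.} For $E,F,G\in L$, let $\langle E,F,G\rangle$ be the class of $EFG+GFE$ in $\U/L$. It is symmetric in its arguments, since exchanging $E$ and $F$ changes $EFG+GFE$ by $[[E,F],G]$. Let $\nu=D\cdot\mu$ with $D\in L$. From $\{\mu_x,\nu_x\}=0$ we get
\begin{equation}\label{c1}
\langle\mu_x,\mu_x,\nu_x\rangle=0.
\end{equation}

Apply Lemma \ref{plucker} with $w=\nu$. Terms of $Z$ with at most two factors contribute elements of $L$ to $Z-Z^*$. Hence
\begin{equation}\label{c2}
\langle\mu_x,\mu_x,\nu_{y\wedge z}\rangle=\sum_{i=1}^{n-1}\langle\mu_x,\mu_{x[i]},\nu_{y\wedge x_i}\rangle,
\end{equation}
where $x[i]$ is $x$ with $x_i$ replaced by $z$.

We show by induction on $j$ that $\langle\mu_x,\mu_x,\nu_{x'}\rangle=0$ whenever $x'$ is a product of $n-1-j$ factors of $x$ and $j$ arbitrary vectors. The case $j=0$ is \eqref{c1}.

For $j>0$ write $x'=y\wedge z$, where $z$ is one of the arbitrary vectors, and let $\phi$ be the left side of \eqref{c2}. On the right side only the $j$ terms with $x_i$ absent from $y$ remain. For each such $i$, the induction hypothesis gives $\langle\mu_x,\mu_x,\nu_{y\wedge x_i}\rangle=0$. Linearizing this in $x_i$ in the direction $z$ gives
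$$2\langle\mu_x,\mu_{x[i]},\nu_{y\wedge x_i}\rangle+\phi=0.$$
So $\phi=-j\phi/2$, and $\phi=0$.

Thus the ideal $\{E\in L:\{S,E\}\subset L\}$ contains all $(D\cdot\mu)_{x'}$. It equals $L$ by Lemma \ref{ideal}. $\square$

\medskip
The next proof uses Herstein's method of passing from Lie and Jordan products to associative ones \cite{Her}.

\begin{lm}\label{herstein}
There is a subalgebra $I\subset\U$ with the following properties.

{\rm i)} $[L,I]\subset I$, and $b-b^*\in L$ for all $b\in I$.

{\rm ii)} For any $u,u'\in\U$ we have $uI^ku'\subset I$ for all large $k$.

{\rm iii)} $I^kv\ne0$ for all $k\ge1$ and all nonzero $v\in A$.
\end{lm}

{\bf Proof.} Let $P$ be the span of $\{L,L\}$, and put
$$H=\{h\in P:\{h,L\}\subset L\},\qquad L_0=\{E\in L:\{E,L\}\subset H\}.$$
Then $S\subset H$, $[L,H]\subset H$ and $[L,L_0]\subset L_0$. For $h,h'\in H$ and $E,F\in L$ we have
\begin{align*}
[h,\{E,F\}]&=\{[h,E],F\}+\{E,[h,F]\},\\
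\{\{h,E\},F\}&=\{h,\{E,F\}\}+[E,[h,F]],\\
2\{h^2,E\}&=\{h,\{h,E\}\}+[h,[h,E]],\\
\{[h,h'],F\}&=[h,\{h',F\}]-\{h',[h,F]\}.
\end{align*}
In turn, these give $[H,P]\subset L$, $\{H,P\}\subset P$, $\{H,H\}\subset H$ and $[H,H]\subset L_0$. The second formula then also gives $\{H,L_0\}\subset L_0$. Hence $B=L_0+H$ is a subalgebra with $[L,B]\subset B$ and $L_0L\subset B$.

Let $I$ be the ideal of $B$ generated by $L_0$. Then i) holds, since $*$ fixes $H$. Also $IL+LI\subset B$, so $I^{k+1}L+LI^{k+1}\subset I^k$. This gives ii).

The subspaces $IA$ and $\{v:I^kv=0\}$ are $L$-stable. So iii) follows once we know that $L_0\ne0$.

Suppose that $L_0=0$. Then $S$ is commutative and $[s_x,[s_x,L]]=0$. Hence the vectors killed by a power of $s_x$ form an $L$-submodule. It contains $x_1$, so it is $A$. Thus all elements of $S$ act locally nilpotently.

Take $v$ with $Sv\ne0$. By irreducibility, $v=\sum u_ih_iv$, where $h_i\in S$ and the $u_i$ are words of length at most $c$ in a finite subset of $L$. Iterate this equality $k$ times and move the factors from $S$ to the right. We obtain a sum of terms $uh'_1\cdots h'_kv$. Here each $h'_j\in S$ is an iterated commutator of some $h_i$ with elements of the finite subset, and there are at most $ck$ commutators in all.

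At least $k/2$ of the $h'_j$ involve at most $2c$ commutators, so they belong to a fixed finite subset of $S$. Since $S$ is commutative, every term is zero for large $k$. This contradicts $v\ne0$. $\square$

\begin{lm}\label{rank}
If $\dim A=\infty$, then some element of $\U$ acts as a nonzero operator of finite rank.
\end{lm}

{\bf Proof.} We claim that $u=s_xz$ always lies in $V=X+Kz$. Suppose that it does not. Let $\mathcal A$ be the left ideal of $\U$ that annihilates $V+Ku$. The module $\U/\mathcal A$ is a finite direct sum of copies of $A$. If the ideal $\mathcal A\U$ were proper, it would therefore annihilate $A$, contrary to density. So $1=\sum Y_jZ_j$ with $Y_j\in\mathcal A$ and $Z_j\in\U$. Then $1=\sum Z_j^*Y_j^*$, and the $Y_j^*$ have no common kernel in $A$.

By density, choose $T\in\U$ with $TV=0$ and $Tu\ne0$. Choose $k$ such that $Y_j^*I^kT\subset I$ for all $j$. By Lemma \ref{herstein} there are $b\in I^k$ and $j$ with $Y_j^*bTu\ne0$. The element
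$$D=Y_j^*bT-T^*b^*Y_j$$
lies in $L$ and satisfies $DV=0$, $Du\ne0$. But Lemma \ref{inv} gives $Du=s_xDz=0$. This proves the claim.

It follows that $s_x$ acts on $A/X$ as a scalar $\lambda$. So $s_x-\lambda$ has finite rank. If $s_x$ acts nontrivially, then so does $s_x-\lambda$, because $s_xx_1=0$. $\square$

\begin{prp}\label{dimension}
$A$ is finite-dimensional.
\end{prp}

{\bf Proof.} Suppose not. Let $\mathcal N$ be the kernel of the action of $\U$ on $A$. Put $\mathcal M=\U$ if $\mathcal N=0$, and $\mathcal M=\mathcal N^*$ otherwise. Since $\mathcal N\cap\mathcal N^*=0$, the ideal $\mathcal M$ acts nontrivially, and so it kills no nonzero vector.

By Lemma \ref{rank} and density, some element of $\U$ acts with rank one. Multiplying it on the left by suitable elements of $\mathcal M$ and $I^k$, we get $f\in I\cap\mathcal M$ acting as an operator $a\otimes\varphi\ne0$.

The algebra $\U$ is spanned by powers of elements of $L$. So there are $E\in L$ and $k\ge0$ with $\varphi(E^ka)\ne0$. For this $E$ take the least such $k$, and put
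$$g=\varphi(E^ka)^{-1}(\ad E)^kf\in I.$$
Then $fg$ acts as $f$. Hence, for $u,u'\in\U$, the element $ufu'$ acts as $ufg^ju'$, which lies in $I\cap\mathcal M$ for large $j$. Thus the image of $I\cap\mathcal M$ in $\End A$ contains the image of the ideal $\U f\U$.

Suppose that $\mathcal N\ne0$. For $b\in I\cap\mathcal N^*$, the element $b-b^*\in L$ acts as $b$. So $L$ contains all operators $v\otimes\varphi u$ with $v\in A$ and $u\in\U$. Choose $u$ with $uX=0$ and $\varphi u\ne0$. By Lemma \ref{inv}, $s_x$ commutes with $v\otimes\varphi u$ for every $v$, so it acts as a scalar. This scalar is zero because $s_xx_1=0$. Then $A$ is $2$-Engel, a contradiction.

Suppose that $\mathcal N=0$. Then $\U$ is a primitive algebra with a $K$-linear involution, with commutant $K$, and with nonzero operators of finite rank. By Kaplansky's theorem \cite[Theorem 4.6.8]{BMM}, $*$ is the adjoint for a nondegenerate symmetric or alternating form $q$ on $A$. Moreover, the operators $u\otimes q(v,\cdot)$ span the smallest nonzero ideal of $\U$. Hence they lie in $I$.

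All $\mu_x$ are skew for $q$. If $q$ were alternating, $q([\ldots,u,v],v')$ would be skew in $u,v$ and symmetric in $v,v'$, and hence zero. So $q$ is a metric. By Lemma \ref{herstein} i), $L$ contains all operators $u\otimes q(v,\cdot)-v\otimes q(u,\cdot)$. Now Lemma \ref{cross} gives $\dim A<\infty$, a contradiction. $\square$

\medskip
{\bf Proof of Theorem \ref{main}.} Combine Propositions \ref{finite} and \ref{engel}. $\square$

\medskip
{\bf Proof of Theorem \ref{main2}.} By Proposition \ref{engel}, we may assume that $A$ is neither $n$-Lie nor $2$-Engel. If $A$ is metric, it satisfies \eqref{dual} by Lemma \ref{plucker}. Regard $A$ as an algebra over $C$. It is finite-dimensional over $C$, by assumption or by Proposition \ref{dimension}. Apply Proposition \ref{finite} to $\bar C\otimes_CA$. As $V_n$ is $n$-Lie, we get $n=3$ and $\bar C\otimes_CA\cong M_8$. $\square$

\medskip
{\bf Proof of Corollary \ref{real}.} The orthogonal complement of an ideal is an ideal. So the algebra is the orthogonal sum of its center and of simple ideals.

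Let $A$ be one of these ideals, with metric $q$. The form $q([a_1,\ldots,a_n],a_{n+1})$ is alternating and $A=[A,\ldots,A]$. Hence the centroid consists of self-adjoint operators. Being a field, it equals $\mathbb R$.

A nonzero real skew operator has nonzero square, so $A$ is not $2$-Engel. By Proposition \ref{finite}, its complexification is $V_n$ or $M_8$. By Schur's lemma, the form of this cross product is proportional to $q$. Thus
$$q([a_1,\ldots,a_n],[a_1,\ldots,a_n])=c\det q(a_i,a_j)$$
with $c>0$, and it remains to rescale $q$. $\square$

\end{document}
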